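# Finite presentations of tensor categories in algebraic geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Tannaka duality, many algebraic stacks $X$ are moduli stacks of tensor functors on $\mathsf{Qcoh}(X)$. For projective schemes and several other examples, Brandenburg has described this tensor category by finitely many objects, morphisms and relations. We prove that such a description exists for every algebraic stack of finite presentation with quasi-affine diagonal in characteristic zero, and over any ring if the diagonal is also quasi-finite. For quasi-compact stacks with such a diagonal, its existence characterizes finite presentation. The resolution property is not needed. In particular, $\mathsf{Qcoh}(X)$ is generated by the tensor powers of a single finitely presented sheaf. In positive characteristic we find an obstruction: no finite description exists if some stabilizer contains $\mathrm{SL}_2$ or $\mathrm{PGL}_2$.

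## 1 Introduction

### 1.1 Background

Under mild hypotheses, morphisms $Y\to X$ to an algebraic stack correspond to cocontinuous tensor functors $\mathsf{Qcoh}(X)\to\mathsf{Qcoh}(Y)$. Versions of this Tannaka duality are due to Lurie ([Lur04]), Schäppi ([Sch12]), Brandenburg and Chirvasitu ([BC14]), Hall and Rydh ([HR19]) and Stefanich ([Ste23]). A description of $\mathsf{Qcoh}(X)$ by generators and relations therefore exhibits $X$ as the solution of a moduli problem which makes sense in every cocomplete tensor category.

Brandenburg's thesis [Bra14] finds such descriptions in many examples. For instance, $\mathsf{Qcoh}(\mathbb P^n)$ is freely generated by a line object with $n+1$ generating sections. The thesis ends with the general goal of constructing tensor categories by generators and relations, in parallel with the construction of moduli spaces and stacks. Infinite presentations exist for formal reasons, so the question is the following:

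*If $X$ is of finite presentation, do finitely many generators and relations suffice for $\mathsf{Qcoh}(X)$?*

Two methods have been available. For schemes one can glue along a Zariski covering ([Bra20b]). Stacks with affine stabilizers and the resolution property are quasi-affine over some $B\mathrm{GL}_n$ ([Tot04], [Gro17]), and in characteristic zero $\mathsf{Rep}(\mathrm{GL}_n)$ has a finite description by exterior powers (see [Iwa18], [Sch15], [Cou25]). Over an arbitrary ring, Tonini and Schäppi give infinite presentations of such stacks in terms of vector bundles ([Ton14], [Sch15]). A general stack has no Zariski charts, and it may have too few vector bundles even if its diagonal is affine ([EHKV01, Example 3.12]).

An analogous finiteness theorem for dg categories of coherent sheaves on schemes, without the tensor product, is due to Efimov ([Efi20]).

### 1.2 Results

#### Finite presentation

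Let $R$ be a commutative ring. We call an $R$-linear tensor category *finitely presented* if it arises from $\mathsf{Mod}(R)$ by adjoining finitely many objects and morphisms and imposing finitely many equations (Definition 2.1).

**Theorem 1** (Finite presentation, Theorem 5.4). *Let $X$ be a quasi-compact algebraic stack over $R$ with quasi-affine diagonal. Assume that $R$ is a $\mathbb Q$-algebra or that the diagonal of $X$ is quasi-finite. Then $\mathsf{Qcoh}(X)$ is finitely presented if and only if $X$ is of finite presentation over $R$.*

Over $\mathbb Z$ this covers all algebraic spaces of finite presentation and the stacks $\overline{\mathcal M}_{g,n}$. In characteristic zero it covers, for example, every quasi-compact open part of the stack of coherent sheaves on a projective variety. If the diagonal is affine, then by [Ste23] the groupoid $X(Y)$ consists of the solutions in $\mathsf{Qcoh}(Y)$ of one finite system of tensor equations.

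We also obtain a substitute for the resolution property.

**Theorem 2** (Generation by one sheaf, Corollary 5.5). *Under the assumptions of Theorem 1, there is a quasi-coherent module $F$ of finite presentation on $X$ such that every quasi-coherent module is a quotient of a direct sum of tensor powers of $F$.*

#### Positive characteristic

The assumption on the characteristic cannot be removed, even if $X$ has the resolution property.

**Theorem 3** (Obstruction, Theorem 6.3). *Let $X$ be of finite presentation over $R$ with quasi-affine diagonal. Assume that the stabilizer of some geometric point of positive characteristic receives a non-trivial homomorphism from $\mathrm{SL}_2$. Then $\mathsf{Qcoh}(X)$ is not finitely presented.*

Thus, for $n\ge2$, $\mathsf{Rep}_R(\mathrm{GL}_n)$ is finitely presented if and only if $R$ is a $\mathbb Q$-algebra. Brandenburg asks for a definition of locally free objects of rank $n$ without denominators ([Bra14, Section 4.9]). If it is to give the universal property of $\mathsf{Rep}(\mathrm{GL}_n)$, no finite definition works in characteristic $p$, even for $p>n$.

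In contrast, quotients by solvable groups have finite presentations in every characteristic. For stacks with affine diagonal and reductive stabilizers at closed points this leads to a complete criterion (Theorem 6.5). We do not obtain a criterion for all stacks in characteristic $p$.

#### The method

Write $\mathsf{Qcoh}(X)$ as a directed colimit of finitely presented tensor categories. An atlas of $X$ is defined at some finite stage, but it need not satisfy descent there, because descent involves infinitely many conditions. In Section 3 we show that this is the only difficulty. In Section 4 we find finitely many data which force descent for morphisms in any tensor category. In Section 5 we construct these data from a tubular neighborhood of the atlas in the cone associated to a coherent sheaf.

## 2 Preliminaries

### 2.1 Conventions

**1.** By a *tensor category* we mean an $R$-linear locally finitely presentable tensor category ([Bra14, Section 3.1]). We call its finitely presentable objects *compact*. They form a subcategory $\mathcal C_{\rm fp}$ which contains the unit $\mathcal O$ and is closed under tensor products. A *tensor functor* is $R$-linear, cocontinuous and strong symmetric monoidal, and preserves compact objects. It is the same as a right exact $R$-linear strong symmetric monoidal functor $\mathcal C_{\rm fp}\to\mathcal D_{\rm fp}$.

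**2.** Tensor categories have all $2$-colimits, and their universal properties hold with respect to all cocomplete tensor categories ([Bra20a]). For a directed colimit $\mathcal C=\operatorname{colim}\mathcal C_i$ we have $\mathcal C_{\rm fp}=\operatorname{colim}(\mathcal C_i)_{\rm fp}$. Hence finitely many compact objects, morphisms and equations in $\mathcal C$ come from some $\mathcal C_i$. We say that they *spread out*.

**3.** We use the element notation of [Bra14, Section 3.3]. If $a:P\to A$ and $b:Q\to A$ are morphisms to a commutative algebra, we write $ab:P\otimes Q\to A$ for their product and $a^n:P^{\otimes n}\to A$ for the powers of $a$. The tensor category $\mathsf{Mod}(A)$ arises from $\mathcal C$ by adjoining an algebra homomorphism $A\to\mathcal O$ ([Bra14, Section 5.3]).

**4.** A *cover* is a regular epimorphism $\lambda:T\to\mathcal O$ with $T$ compact. Equivalently, $\lambda$ is the coequalizer of $\lambda\otimes T$ and $T\otimes\lambda$ ([Bra14, Lemma 4.8.9]). So if $h:T\otimes N\to M$ satisfies
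$$\lambda(t')\,h(t,x)=\lambda(t)\,h(t',x),\tag{1}$$
then $h=\lambda\otimes f$ for a unique $f:N\to M$. In particular, covers may be cancelled from equations. Covers are closed under products, are preserved by tensor functors, and spread out.

If $\lambda\circ w$ is a cover for some $w$, then so is $\lambda$. Indeed, $\lambda$ is an epimorphism. If $h:T\to M$ satisfies (1), then $h\circ w=f\circ\lambda\circ w$ for some $f$. Substituting the values of $w$ for $t'$ in (1) and cancelling $\lambda\circ w$ gives $h=f\circ\lambda$. It follows that the factors of a cover $\lambda\lambda'$ are covers.

**5.** An object $L$ has *rank at most $r$* if the antisymmetrizer $\sum_\sigma\operatorname{sgn}(\sigma)\sigma$ vanishes on $L^{\otimes(r+1)}$. This holds for a quasi-coherent module which is locally generated by $r$ sections.

**6.** Algebraic stacks are quasi-compact, with quasi-compact and separated diagonal. Then $\mathsf{Qcoh}(X)$ is a tensor category whose compact objects are the modules of finite presentation ([Ryd23]). Its covers are the epimorphisms from compact objects to $\mathcal O_X$. On a noetherian stack every quasi-coherent module is the union of its coherent submodules ([LMB00, Proposition 15.4]).

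### 2.2 Finitely presented tensor categories

**Definition 2.1** (Finite presentation). A tensor category is *finitely presented* if it arises from $\mathsf{Mod}(R)$ by finitely many of the following universal constructions:

1. adjoining a compact object;
2. adjoining a morphism between two compact objects;
3. equating two parallel morphisms between compact objects.

These are a coproduct, a coinserter and a coequifier involving the free tensor category on one object. In finitely many steps we can also invert a morphism between compact objects or make a morphism a cover. A finite presentation of $\mathsf{Qcoh}(X)$ over $R$ gives one of $\mathsf{Qcoh}(X\otimes_RR')$ over any $R$-algebra $R'$, by [Bra14, Section 5.3].

**Lemma 2.2** (Formal properties).

1. *If $\mathcal C$ is finitely presented, then $\operatorname{Hom}(\mathcal C,-)$ preserves directed colimits.*
2. *If moreover $F$ is the direct sum of the adjoined objects, then $\mathcal C$ is the closure of $\{F^{\otimes n}:n\ge0\}$ under colimits.*
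3. *Every tensor category is a directed colimit of finitely presented ones.*

*Proof.* 1. The category $\operatorname{Hom}(\mathcal C,\mathcal D)$ is built from $\mathcal D_{\rm fp}$ by finitely many products, inserters and equifiers. These commute with directed colimits of categories.

2\. The closure is a full cocomplete tensor subcategory containing the adjoined objects. By induction and the universal properties, the functor from each stage of the presentation to $\mathcal C$ factors through it.

3\. Adjoin an object $[M]$ for each object of a skeleton of $\mathcal C_{\rm fp}$, a morphism $[f]$ for each morphism, and morphisms $\mathcal O\to[\mathcal O]$ and $[M]\otimes[N]\to[M\otimes N]$. Impose the equations of an $R$-linear lax symmetric monoidal functor. Then invert its structure morphisms and the morphisms $\operatorname{coker}[f]\to[\operatorname{coker}f]$. The result has the universal property of $\mathcal C$. Each step depends on finitely many others, so the result is the directed colimit over the finite parts of this presentation. ∎

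**Lemma 2.3** (Retracts). *A retract of a finitely presented tensor category is finitely presented.*

*Proof.* Let $\mathcal C_0$ be finitely presented, and let $s:\mathcal C\to\mathcal C_0$ and $q:\mathcal C_0\to\mathcal C$ be given with $\alpha:qs\cong\mathrm{id}$. Put $e=sq$ and $\beta=s\alpha q:ee\to e$. Consider the pairs $(H,\theta)$, where $H:\mathcal C_0\to\mathcal D$ is a tensor functor and $\theta:He\cong H$ is a monoidal isomorphism with $\theta e=H\beta$.

The assignment $G\mapsto(Gq,G\alpha q)$ is an equivalence from $\operatorname{Hom}(\mathcal C,\mathcal D)$ to the category of these pairs, with inverse $(H,\theta)\mapsto Hs$. Indeed, $Gqs\cong G$, and $\theta$ is an isomorphism $(He,H\beta)\to(H,\theta)$.

Giving $\theta$ amounts to giving its components at the generating objects of $\mathcal C_0$, subject to naturality for the generating morphisms. Its invertibility and the equation $\theta e=H\beta$ can be checked at the generating objects. So $\mathcal C$ arises from $\mathcal C_0$ in finitely many steps. ∎

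## 3 Charts and descent

### 3.1 Charts

We first globalize quasi-affine morphisms, using the localizations of [Bra20b].

**Definition 3.1** (Charts). A *chart* in $\mathcal C$ is a pair $(A,j)$, where $A$ is a commutative algebra and $j:J\to A$ is a morphism with $J$ compact. We denote by $\mathcal C(A,j)$ the universal tensor category over $\mathcal C$ with an algebra homomorphism $\varepsilon:A\to\mathcal O$ such that $\varepsilon\circ j$ is a cover.

If $\mathcal C=\mathsf{Qcoh}(X)$, the *stack of the chart* is the open substack of $\operatorname{Spec}_X(A)$ on which $j$ generates the unit ideal.

A morphism $z:N\to A\otimes M$ in $\mathcal C$ induces a morphism $\varepsilon(z):N\to M$ in $\mathcal C(A,j)$.

**Lemma 3.2** (Fractions). *Let $N,M\in\mathcal C$ with $N$ compact.*

1. *Every morphism $y:N\to M$ in $\mathcal C(A,j)$ has a numerator: for some $n$ there is a morphism $z:J^{\otimes n}\otimes N\to A\otimes M$ in $\mathcal C$ with $\varepsilon(z)=(\varepsilon\circ j)^n\otimes y$.*
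2. *If $z:N\to A\otimes M$ satisfies $\varepsilon(z)=0$, then $j^nz=0$ for some $n$.*
3. *If $\mathcal C=\mathsf{Qcoh}(X)$ and $W$ is the stack of the chart, then $\mathcal C(A,j)\simeq\mathsf{Qcoh}(W)$.*

*Proof.* Let $I$ be the coequalizer of the two $A$-linear maps $J\otimes J\otimes A\rightrightarrows J\otimes A$ induced by $j$. Then $\mathcal C(A,j)$ arises from $\mathsf{Mod}(A)$ by inverting $I\to A$. The $A$-module $I$ is compact, and the two maps $I\otimes_AI\to I$ agree. Hence this localization is the reflective subcategory with reflector
$$L\longmapsto\operatorname{colim}_n\underline{\operatorname{Hom}}_A(I^{\otimes_An},L)$$
(see [Bra20b, Section 5]). This gives 1 and 2. For $\mathcal C=\mathsf{Qcoh}(X)$ the reflector is $\iota_*\iota^*$, where $\iota:W\to\operatorname{Spec}_X(A)$ is the inclusion. This is Deligne's formula ([Bra20b, Section 4]), which may be checked smooth-locally, and it gives 3. ∎

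**Corollary 3.3** (Quasi-affine morphisms). *Let $W\to X$ be a quasi-affine morphism of finite type with $X$ noetherian. If $\mathsf{Qcoh}(X)$ is finitely presented, so is $\mathsf{Qcoh}(W)$.*

*Proof.* The stack $W$ belongs to a chart $(A,j)$ with $A$ of finite type. Write $A$ as the quotient of $\operatorname{Sym}(Q)$, with $Q$ coherent, by the ideal generated by a coherent submodule $P$. Adjoin a morphism $Q\to\mathcal O$, equate the induced morphism $P\to\mathcal O$ to zero, and make $J\to\mathcal O$ a cover. ∎

### 3.2 Descent

The following notion is modelled on descent along pure ring homomorphisms ([JT84]).

**Definition 3.4** (Pure charts). A chart $(A,j)$ is *pure* if for every $n$ there are a compact object $T$ and a morphism $\mu:T\otimes A\to\mathcal O$ such that
$$\mu\circ(T\otimes j^n):T\otimes J^{\otimes n}\to\mathcal O$$
is a cover. It is *finitely pure* if it is isomorphic to the image of a pure chart under a tensor functor $\mathcal C_0\to\mathcal C$ with $\mathcal C_0$ finitely presented.

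Tensor functors preserve pure charts. For any chart put
$$\mathcal C'=\mathcal C(A,j),\qquad\mathcal C''=\mathcal C(A\otimes A,j\otimes j).$$
The two copies of $A$ give tensor functors $d_1,d_2:\mathcal C'\to\mathcal C''$ over $\mathcal C$. Let $\mathcal E$ be the category of compact objects $L\in\mathcal C'$ with an isomorphism $d_1L\cong d_2L$. We impose no cocycle condition. Finite colimits and tensor products in $\mathcal E$ are computed in $\mathcal C'$, and the canonical functor $\Psi:\mathcal C_{\rm fp}\to\mathcal E$ preserves them.

**Proposition 3.5** (Descent of morphisms). *If the chart is pure, then $\Psi$ is fully faithful.*

*Proof.* If $\Psi(f)=0$, then $j^n\otimes f=0$ for some $n$ by Lemma 3.2. Applying the corresponding $\mu$ and cancelling the cover gives $f=0$.

Now let $y:N\to M$ be a morphism in $\mathcal C'$ with $d_1y=d_2y$, and let $z$ be a numerator. Consider the equation
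$$j^n(u')_2\cdot z(u,x)_{13}=j^n(u)_1\cdot z(u',x)_{23}\quad\text{in }A\otimes A\otimes M,\tag{2}$$
where $u,u'\in J^{\otimes n}$, $x\in N$, and the subscripts indicate tensor factors. It holds after applying $\varepsilon$ in $\mathcal C''$. By Lemma 3.2 it holds in $\mathcal C$ after we replace $z$ by $j^kz$ and $n$ by $n+k$ for some $k$.

Choose $\mu$ for this $n$ and put
$$\lambda(t,u)=\mu(t,j^n(u)),\qquad h(t,u,x)=(\mu\otimes M)(t,z(u,x)).$$
Applying $\mu$ to both copies of $A$ in (2) shows that $h$ satisfies (1) for the cover $\lambda$. So $h=\lambda\otimes f$ for some $f:N\to M$ in $\mathcal C$. Applying $\mu$ only to the first copy and cancelling $\lambda$ gives $z=j^n\otimes f$. Since $(\varepsilon\circ j)^n$ is a cover in $\mathcal C'$, we get $y=\Psi(f)$. ∎

**Theorem 3.6** (Descent of finite presentation). *Let $X$ be noetherian, and let $W$ be the stack of a finitely pure chart $(A,j)$ in $\mathsf{Qcoh}(X)$ with $A$ of finite type. If $\mathsf{Qcoh}(W)$ is finitely presented, so is $\mathsf{Qcoh}(X)$.*

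*Proof.* Put $\mathcal C=\mathsf{Qcoh}(X)$, let $q:W\to X$ be the projection, and choose $\mathcal C_0\to\mathcal C$ as in Definition 3.4.

**Step 1: One object generates $\mathcal C$.** Let $F_0\in\mathcal C$ be the image of the sum of the generating objects of $\mathcal C_0$. Since $q$ is quasi-affine, there is a coherent module $F_1$ such that $q^*F_1$ surjects onto the sum of the generating objects of $\mathsf{Qcoh}(W)$. Put $F=F_0\oplus F_1$, and let $\mathcal G$ be the class of quotients of direct sums of tensor powers of $F$. It is closed under colimits and tensor products. By Lemma 2.2 it contains the image of $\mathcal C_0$.

Let $M$ be coherent. By Lemma 2.2 there are a coherent $N\in\mathcal G$ and an epimorphism $q^*N\to q^*M$. A numerator extends to an $A$-linear map
$$\varphi:A\otimes J^{\otimes n}\otimes N\to A\otimes M$$
which is surjective on $W$. Its cokernel is of finite type over $A$, hence is killed by some $j^k$. So the image of $\varphi$ contains the image of $j^k\otimes M$.

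Choose $\mu:T\otimes A\to\mathcal O$ for the exponent $k$, coming from $\mathcal C_0$. Then
$$(\mu\otimes M)\circ(T\otimes\varphi):T\otimes A\otimes J^{\otimes n}\otimes N\to M$$
is an epimorphism, and its source lies in $\mathcal G$. Thus $M\in\mathcal G$. Consequently every coherent module is the cokernel of a morphism between finite sums of tensor powers of $F$.

**Step 2: Lifting $\Psi$ to a finite stage.** Write $\mathcal C=\operatorname{colim}\mathcal C_i$ with $\mathcal C_i$ finitely presented. The functor $\mathcal C_0\to\mathcal C$ lifts to some stage, so we may assume that the $\mathcal C_i$ carry compatible pure charts. They give categories $\mathcal C_i'$, $\mathcal C_i''$, $\mathcal E_i$ and fully faithful functors $\Psi_i$. By the universal properties, $\mathcal C'=\operatorname{colim}\mathcal C_i'$ and $\mathcal C''=\operatorname{colim}\mathcal C_i''$. Hence also $\mathcal E=\operatorname{colim}\mathcal E_i$.

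Both $\mathcal C'=\mathsf{Qcoh}(W)$ and $\mathcal C''=\mathsf{Qcoh}(W\times_XW)$ are finitely presented, the latter by Corollary 3.3. So for large $i$ their identity functors lift to $s':\mathcal C'\to\mathcal C_i'$ and $s'':\mathcal C''\to\mathcal C_i''$. For $l=1,2$, the functors $d_ls'$ and $s''d_l$ are both identified with $d_l$ in the colimit. After increasing $i$, these identifications lift to isomorphisms $d_ls'\cong s''d_l$. We obtain a right exact symmetric monoidal functor $s:\mathcal E\to\mathcal E_i$ which is a section of $\mathcal E_i\to\mathcal E$ up to monoidal isomorphism.

**Step 3: $\mathcal C$ is a retract.** After increasing $i$, the object $F$ comes from some $F_i\in(\mathcal C_i)_{\rm fp}$, and $s\Psi(F)\cong\Psi_i(F_i)$. The essential image of $\Psi_i$ is closed under tensor products and finite colimits, because $\Psi_i$ is fully faithful and preserves them. By Step 1 it contains the image of $s\Psi$.

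Thus $s\Psi\cong\Psi_it$ for a tensor functor $t:\mathcal C\to\mathcal C_i$. If $\pi:\mathcal C_i\to\mathcal C$ is the canonical functor, then $\Psi\pi t\cong\Psi$. Since $\Psi$ is fully faithful, $\pi t\cong\mathrm{id}$. Now Lemma 2.3 applies. ∎

## 4 A finite criterion for purity

### 4.1 Gauss's lemma

The classical lemma says that a product of primitive polynomials is primitive. We need a version for objects of bounded rank which need not be dualizable. This is the only place where characteristic zero is used.

Let $R$ be a $\mathbb Q$-algebra, and let $G\otimes L\to\mathcal O$ be any pairing of compact objects. We identify $\operatorname{Sym}^d(L)$ with the image of the symmetrizer on $L^{\otimes d}$. For $c:P\to\operatorname{Sym}^d(L)$ with $P$ compact, we define the *content*
$$\operatorname{ct}(c):G^{\otimes d}\otimes P\to G^{\otimes d}\otimes L^{\otimes d}\to\mathcal O.$$
For $d=0$ we have $\operatorname{ct}(c)=c$, and this makes sense over any ring.

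**Lemma 4.1** (Gauss's lemma). *Assume that $L$ has rank at most $r$. If $\operatorname{ct}(c)$ is a cover, then so is $\operatorname{ct}(c^m)$ for every $m\ge1$.*

*Proof.* We may assume $r,d\ge1$. Choose $v_1,\dots,v_s\in(\mathbb Q^r)^*$ such that the $v_a^{\otimes d}$ span the dual of $\operatorname{Sym}^d(\mathbb Q^r)$. Put $N=(m-1)s+1$ and divide $Nd$ letters into $N$ blocks of size $d$. Let $e\in\mathbb Q[\Sigma_{Nd}]$ be the product of the idempotent symmetrizers of the blocks. For a set $I$ of $m$ blocks, let $\theta_I$ be the idempotent symmetrizer of their union.

First consider the action on $(\mathbb Q^r)^{\otimes Nd}$. A tensor $f=ef$ is determined by its values on the tensors
$$v_{a_1}^{\otimes d}\otimes\dots\otimes v_{a_N}^{\otimes d}.$$
In each of these, some $v_a$ fills a set $I$ of $m$ blocks, and then $f$ and $\theta_If$ have the same value on it. Hence $e$ vanishes on the common kernel of the operators $\theta_Ie$.

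The image of $\mathbb Q[\Sigma_{Nd}]$ in $\operatorname{End}((\mathbb Q^r)^{\otimes Nd})$ is semisimple. The left ideal generated there by the $\theta_Ie$ is therefore generated by an idempotent $e'$. We have just shown $e(1-e')=0$. So there are $\rho_I\in\mathbb Q[\Sigma_{Nd}]$ such that
$$e=\sum_I\rho_I\theta_Ie\tag{3}$$
on $(\mathbb Q^r)^{\otimes Nd}$. By Schur–Weyl duality, the kernel of this action is the two-sided ideal generated by the antisymmetrizer on $r+1$ letters, or zero if $Nd\le r$. Hence (3) also holds on $L^{\otimes Nd}$.

Now apply (3) to $c^{\otimes N}$, pair with $G^{\otimes Nd}$, and move each $\rho_I$ to the other side of the pairing. The left side gives $\operatorname{ct}(c)^N$. The summand for $I$ factors through $\operatorname{ct}(c^m)\operatorname{ct}(c)^{N-m}$, and therefore through $\operatorname{ct}(c^m)$. So the cover $\operatorname{ct}(c)^N$ factors through $\operatorname{ct}(c^m)$. ∎

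### 4.2 Witnesses

**Definition 4.2** (Witnesses). A *witness* for a chart $(A,j)$ consists of

- compact objects $E,G,H$ and natural numbers $r,d$;
- a pairing $G\otimes L\to\mathcal O$, where $L=\mathcal O\oplus E$;
- an algebra homomorphism $S\to A$, where $S=\operatorname{Sym}(E)$;
- an $S$-linear morphism $h:H\otimes A\to S$.

We put $c_k=h\circ(H\otimes j^k):H\otimes J^{\otimes k}\to S$ and require:

1. $L$ has rank at most $r$ in $\mathcal C$, and $A$ is compact of rank at most $r$ in $\mathsf{Mod}(S)$.
2. $c_r$ factors through $\bigoplus_{i\le d}\operatorname{Sym}^i(E)=\operatorname{Sym}^d(L)$, and $\operatorname{ct}(c_r)$ is a cover.

If $R$ is not a $\mathbb Q$-algebra, we also require $E=0$ and $d=0$.

**Proposition 4.3** (Finite purity). *A chart with a witness is finitely pure.*

*Proof.* Write $\mathcal C=\operatorname{colim}\mathcal C_i$ with $\mathcal C_i$ finitely presented. If $E$ comes from $E_i$, then $\mathsf{Mod}(S)=\operatorname{colim}\mathsf{Mod}(\operatorname{Sym}E_i)$. The chart and its witness consist of finitely many compact objects, morphisms and equations in $\mathcal C$ and in $\mathsf{Mod}(S)$, together with one cover. So they spread out, and it suffices to prove that a chart with a witness is pure.

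Let $\mathfrak c_k$ be the class of morphisms from compact objects to $S$ which factor through
$$\bigoplus_{l\ge k}S\otimes H\otimes J^{\otimes l}\to S,\qquad(s,\eta,u)\mapsto s\,c_l(\eta,u).$$
It is closed under sums, precomposition and multiplication by morphisms from compact objects to $S$.

We claim that $c_k^{r+1}\in\mathfrak c_{k+1}$ for $k\ge r$. For $0\le a\le r$ take elements $\eta_a\in H$, $u_a\in J^{\otimes a}$ and $v_a\in J^{\otimes(k-a)}$. Since $A$ has rank at most $r$ over $S$ and $h$ is $S$-linear, we have
$$\sum_{\sigma\in\Sigma_{r+1}}\operatorname{sgn}(\sigma)\prod_{a=0}^rh\bigl(\eta_a,\;j^a(u_a)\,j^{k-\sigma(a)}(v_{\sigma(a)})\bigr)=0.$$
The term for $\sigma=\mathrm{id}$ is $c_k^{r+1}$. Every other $\sigma$ has some $a$ with $\sigma(a)<a$, and the corresponding factor is $c_l$ with $l=k+a-\sigma(a)>k$. This proves the claim.

Every $b\in\mathfrak c_k$ is the sum of a morphism in $\mathfrak c_{k+1}$ and a morphism factoring through the summand $l=k$. So the claim gives $b^{r+1}\in\mathfrak c_{k+1}$ for $k\ge r$. By induction, for every $n$ there is some $m\ge1$ with $c_r^m\in\mathfrak c_n$.

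By compactness, only finitely many summands and finitely many degrees of $S$ occur in the factorization of $c_r^m$. For large $k$ put
$$T_1=\bigoplus_{l\le k}\operatorname{Sym}^{\le k}(E)\otimes H\otimes J^{\otimes l},$$
and define $\nu:T_1\otimes A\to S$ by $\nu(s,\eta,u,x)=s\,h(\eta,j^l(u)x)$. Then $c_r^m$ factors through $\nu\circ(T_1\otimes j^n)$. Let $T=G^{\otimes md}\otimes T_1$, and let $\mu$ be the composition
$$T\otimes A\xrightarrow{\ \nu\ }G^{\otimes md}\otimes S\xrightarrow{\ \mathrm{pr}\ }G^{\otimes md}\otimes\operatorname{Sym}^{md}(L)\to\mathcal O,$$
where $\mathrm{pr}$ projects onto the degrees at most $md$. Then $\operatorname{ct}(c_r^m)$ factors through $\mu\circ(T\otimes j^n)$. It is a cover, by Lemma 4.1 if $d>0$ and trivially if $d=0$. So $\mu\circ(T\otimes j^n)$ is a cover. ∎

## 5 The case of algebraic stacks

### 5.1 Tubular neighborhoods

The following construction is a version for stacks of the usual one for smooth affine schemes (compare [Elk73]). The cone $V$ need not be flat over $X$.

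**Lemma 5.1** (Tubular neighborhoods). *Let $X$ be noetherian with quasi-affine diagonal, and let $p:U\to X$ be a smooth surjection from an affine scheme. There are a coherent module $E$, an étale morphism*
$$W\to V:=\operatorname{Spec}_X\operatorname{Sym}(E)$$
*from an affine scheme $W$, and an $X$-morphism $U\to W$.*

*Proof.* The morphism $p$ is quasi-affine. Hence differentiation gives an epimorphism $p^*p_*\mathcal O_U\to\Omega^1_{U/X}$. Choose a coherent submodule $E\subseteq p_*\mathcal O_U$ such that $p^*E\to\Omega^1_{U/X}$ is still surjective. Since $U$ is affine and $\Omega^1_{U/X}$ is locally free, some submodule $\Omega'\subseteq p^*E$ maps isomorphically onto $\Omega^1_{U/X}$.

The evaluation $e:p^*E\to\mathcal O_U$ defines an $X$-morphism $e:U\to V$. Let $Z$ be the closed subscheme of the affine scheme
$$U\times_XV=\operatorname{Spec}_U\operatorname{Sym}(p^*E)$$
cut out by the functions $x-e(x)$ for $x\in\Omega'$. It contains the graph of $e$.

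We claim that $Z\to V$ is étale along this graph. Locally on $X$ and $U$, write $x=\sum a_l\otimes b_l$, with functions $a_l$ on $U$ and sections $b_l$ of $E$. The corresponding equation is
$$\sum a_l(u)\bigl(b_l(v)-b_l(e(u))\bigr)=0.$$
Where $v=e(u)$, its differential relative to $V$ is $-\sum a_l\,d(b_l\circ e)$. This is the negative of the image of $x$ in $\Omega^1_{U/X}$. So a local basis of $\Omega'$ gives equations for $Z$ whose differentials form a basis of the relative cotangent space of the smooth morphism $U\times_XV\to V$. The Jacobian criterion proves the claim.

The graph is closed in the affine scheme $Z$. Hence it has a principal open neighborhood $W$ on which $Z\to V$ is étale. ∎

**Proposition 5.2** (Existence of witnesses). *Let $X$ be noetherian, let $E$ be coherent, and let $W\to V=\operatorname{Spec}_X\operatorname{Sym}(E)$ be representable, separated, quasi-finite and flat. Assume one of the following:*

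1. *$R$ is a $\mathbb Q$-algebra, and some smooth surjection $p:U\to X$ lifts to $W$.*
2. *$E=0$, and $W\to X$ is surjective.*

*Then $W$ is the stack of a chart $(A,j)$ with a witness, where $A$ is of finite type.*

*Proof.* Put $S=\operatorname{Sym}(E)$. By Zariski's Main Theorem ([LMB00, Théorème 16.5]), $W$ is open in $\operatorname{Spec}(A)$ for a finite $S$-algebra $A$. Let $\mathfrak j\subseteq A$ be an ideal defining the complement, and let $j:J\to A$ be a coherent $\mathcal O_X$-submodule generating $\mathfrak j$.

Let $H$ be a coherent $\mathcal O_X$-submodule generating the $S$-module $A^\vee=\underline{\operatorname{Hom}}_S(A,S)$, and let $h$ be the evaluation. Put $L=\mathcal O_X\oplus E$ and $G=\underline{\operatorname{Hom}}(L,\mathcal O_X)$. Choose $r$ such that $L$ and $A$ are locally generated by $r$ sections on $X$ and on $V$, respectively. Choose $d$ such that $c_r$ lands in degrees at most $d$, taking $d=0$ if $E=0$.

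We first show that $c_r$ generates the unit ideal on the image of $W\to V$. Since $A^\vee$ is an $A$-module, the ideal generated by $c_r$ is the image of $A^\vee\otimes_S\mathfrak j^r\to S$. Its formation commutes with flat base change. So we may replace $S$ by the henselization of a local ring of an atlas of $V$, at a point in the image of $W$. Then $A=A_1\times A_2$, where $A_1$ is a local ring whose closed point lies in $W$. The module $A_1$ is finite, flat and non-zero, so it surjects onto $S$. Since $\mathfrak jA_1=A_1$, the ideal in question is $S$.

In case 2 this says that $\operatorname{ct}(c_r)=c_r$ is a cover. In case 1, the morphism $U\to W\to V$ gives an algebra homomorphism $\sigma:p^*S\to\mathcal O_U$ such that $\sigma\circ p^*c_r$ is surjective. The restriction $\sigma_1:p^*L\to\mathcal O_U$ is a section of $p^*G$, because $p$ is flat. Now $\sigma\circ p^*c_r$ is obtained by inserting $\sigma_1^{\otimes d}$ into $p^*\operatorname{ct}(c_r)$. Hence $\operatorname{ct}(c_r)$ is surjective. ∎

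Case 2, Proposition 4.3 and Theorem 3.6 give the following over any ring.

**Corollary 5.3** (Quasi-finite flat descent). *Let $W\to X$ be a representable, separated, quasi-finite and faithfully flat morphism of noetherian stacks. If $\mathsf{Qcoh}(W)$ is finitely presented, so is $\mathsf{Qcoh}(X)$.*

### 5.2 The main theorem

**Theorem 5.4** (Finite presentation). *Let $X$ be an algebraic stack over $R$ with quasi-affine diagonal. Assume that $R$ is a $\mathbb Q$-algebra or that the diagonal is quasi-finite. Then $\mathsf{Qcoh}(X)$ is finitely presented if and only if $X$ is of finite presentation over $R$.*

*Proof.* "$\Leftarrow$": By [Ryd15, Theorem C and Appendix B], $X$ is the base change of a stack of finite type, with the same properties of the diagonal, over a finitely generated algebra over $\mathbb Q$ or $\mathbb Z$, respectively. So we may assume that $R$ is noetherian. Then $\mathsf{Qcoh}(W)$ is finitely presented for every affine $R$-scheme $W$ of finite type, by Corollary 3.3.

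If $R$ is a $\mathbb Q$-algebra, take $W\to V$ from Lemma 5.1. This morphism is quasi-affine, since $W$ is affine and $V$ has quasi-affine diagonal. By Propositions 5.2 and 4.3, $W$ is the stack of a finitely pure chart, and Theorem 3.6 applies.

If the diagonal is quasi-finite, there is a quasi-finite faithfully flat morphism $W\to X$ with $W$ affine ([Ryd11, Theorem 7.1]). It is again quasi-affine, and Corollary 5.3 applies.

"$\Rightarrow$": By Rydh's approximation theorem ([Ryd23], with [Ryd15, Theorem C]), we have $X=\operatorname{Spec}_{X_0}(B)$, where $X_0$ is of finite presentation over $R$ and satisfies the same assumptions. By the first part, $\mathcal C_0=\mathsf{Qcoh}(X_0)$ is finitely presented.

Let $B'$ be a commutative algebra in $\mathcal C_0$. Algebra homomorphisms $B\to B'$ form the $2$-fiber of
$$\operatorname{Hom}(\mathsf{Mod}(B),\mathsf{Mod}(B'))\to\operatorname{Hom}(\mathcal C_0,\mathsf{Mod}(B'))$$
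over $B'\otimes-$. The construction $B'\mapsto\mathsf{Mod}(B')$ preserves directed colimits. Since $\mathsf{Mod}(B)=\mathsf{Qcoh}(X)$ and $\mathcal C_0$ are finitely presented, Lemma 2.2 shows that $\operatorname{Hom}(B,-)$ preserves directed colimits of algebras. But $B$ is a directed colimit of algebras of finite presentation. So it is a retract of one of them, and hence of finite presentation. ∎

**Corollary 5.5** (Generation by one sheaf). *For $X$ as in Theorem 5.4, not necessarily of finite presentation, there is a compact $F\in\mathsf{Qcoh}(X)$ such that every quasi-coherent module is a quotient of a direct sum of tensor powers of $F$.*

*Proof.* Choose an affine morphism $q:X\to X_0$ as above. The claim holds on $X_0$ by Theorem 5.4 and Lemma 2.2. It follows on $X$ because $q^*q_*M\to M$ is surjective for every $M$. ∎

## 6 Positive characteristic

### 6.1 An obstruction

A finite presentation of a representation category forces a single surjection onto the unit to control all the others.

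**Lemma 6.1** (A universal cover). *Let $H$ be an affine algebraic group over a field $k$ such that $\mathsf{Rep}_k(H)$ is finitely presented over $k$. There is a surjection $\lambda:T\to k$ of finite-dimensional representations with the following property: for every such surjection $\mu:M\to k$, some power $\lambda^n$ factors through $\mu$.*

*Proof.* Let $\mathcal A$ be the category of finite-dimensional representations, and let $Y:\mathcal A\to\widehat{\mathcal A}$ be its free $k$-linear cocompletion. For a finite set of surjections onto $k$ with product $\lambda$, put $\mathcal D_\lambda=\widehat{\mathcal A}(\mathcal O,Y\lambda)$. Let $\mathcal D$ be the directed colimit of these categories. We also write $Y$ for the functors from $\mathcal A$ to $\mathcal D_\lambda$ and $\mathcal D$. The inclusion of $\mathcal A$ induces tensor functors $\pi$ from $\mathcal D_\lambda$ and $\mathcal D$ to $\mathsf{Rep}_k(H)$.

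The functor $Y:\mathcal A\to\mathcal D_\lambda$ is full. Indeed, for $y:YN\to YM$, Lemma 3.2 gives $\lambda^n\otimes y=Yz$ for some $z$. Applying $\pi$ gives $z=\lambda^n\otimes\pi y$, and cancelling $\lambda^n$ gives $y=Y\pi y$.

Next we show that $Y:\mathcal A\to\mathcal D$ is right exact (compare the locally split sequences of [Sch15]). Let $M'\xrightarrow fM\xrightarrow gM''\to0$ be exact in $\mathcal A$. Consider the representation $P$ consisting of all
$$(a,s,s')\in k\oplus\operatorname{Hom}_k(M'',M)\oplus\operatorname{Hom}_k(M,M')$$
with $gs=a$ and $sg+fs'=a$. Exact sequences of vector spaces split, so $a:P\to k$ is surjective and hence a cover in $\mathcal D$. The first equation shows that $g$ is an epimorphism in $\mathcal D$. If $b:M\to Z$ is a morphism in $\mathcal D$ with $bf=0$, the second equation gives $bs(t,g(x))=a(t)b(x)$. So $bs:P\otimes M''\to Z$ satisfies (1). Hence $bs=a\otimes b''$ for some $b''$, and $b''g=b$.

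Thus $Y$ extends to a tensor functor $\mathsf{Rep}_k(H)\to\mathcal D$. By Lemma 2.2 it lifts to some $\Phi:\mathsf{Rep}_k(H)\to\mathcal D_\lambda$, and $\pi\Phi\cong\mathrm{id}$. Let $F$ be the sum of the generating objects. After enlarging the finite set we may assume $\Phi F\cong YF$.

Let $\mu:M\to k$ be a surjection. We may assume that $M$ is a finite sum of tensor powers of $F$, so that $\Phi M\cong YM$. Under this isomorphism the cover $\Phi\mu$ equals $Y\mu'$ for some $\mu'$, by fullness. Applying $\pi$ shows that $\mu'$ differs from $\mu$ by an automorphism of $M$. So $Y\mu$ is an epimorphism in $\mathcal D_\lambda$.

By Lemma 3.2, the projection $\mathcal O\to\operatorname{coker}(Y\mu)$ in $\widehat{\mathcal A}$ is killed by some $\lambda^n$. Since representable presheaves are projective, $\lambda^n$ factors through $\mu$. ∎

The next proof uses the tensor ideals generated by the Steinberg modules, which also underlie the higher Verlinde categories of [BEO23] and [Cou21].

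**Lemma 6.2** (Rank one). *Let $k$ be algebraically closed of characteristic $p>0$, and let $H$ be $\mathrm{SL}_2$ or $\mathrm{PGL}_2$. Then $\mathsf{Rep}_k(H)$ is not finitely presented.*

*Proof.* Suppose that $\lambda:T\to k$ is as in Lemma 6.1. We regard all modules as $\mathrm{SL}_2$-modules. Let $\mathrm{St}_r=\operatorname{Sym}^{p^r-1}(k^2)$, with evaluation $e_r:\mathrm{St}_r^*\otimes\mathrm{St}_r\to k$. This is a surjection of $H$-modules.

For every finite-dimensional $N$ we have $\operatorname{Ext}^1(\mathrm{St}_r,N\otimes\mathrm{St}_r)=0$ for large $r$ ([Jan03, II.10]). Taking $N=\ker\lambda$, we see that $\lambda\otimes\mathrm{St}_r$ splits. Equivalently, $e_r$ factors through $\lambda$. By the choice of $\lambda$, some $e_r^n$ with $n\ge1$ then factors through $e_{r+1}$. As $e_r^n$ is the evaluation of $M=\mathrm{St}_r^{\otimes n}$, this makes $M$ a direct summand of $\mathrm{St}_{r+1}^*\otimes\mathrm{St}_{r+1}\otimes M$.

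Restrict to the group $\Gamma$ of unitriangular matrices over $\mathbb F_{p^{r+1}}$. The module $\mathrm{St}_{r+1}$ consists of the polynomials of degree less than $p^{r+1}$, with $\Gamma$ acting by translation. This is the regular representation, so $M$ is projective over $\Gamma$.

Any finite-dimensional $N$ is a summand of $N\otimes N^*\otimes N$. So if $N^{\otimes n}$ is projective and $n\ge2$, then $N^{\otimes(n-1)}$ is projective. Hence $\mathrm{St}_r$ is projective over $\Gamma$. This is impossible, since it has dimension $p^r$ and $\Gamma$ has order $p^{r+1}$. ∎

**Theorem 6.3** (Obstruction). *Let $X$ be of finite presentation over $R$ with quasi-affine diagonal. Let $G$ be the stabilizer of a point with values in an algebraically closed field $k$ of positive characteristic. If there is a non-trivial homomorphism $\mathrm{SL}_2\to G$, then $\mathsf{Qcoh}(X)$ is not finitely presented.*

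*Proof.* By base change we may assume $R=k$. The image $H\subseteq G$ of the homomorphism is isomorphic to $\mathrm{SL}_2$ or $\mathrm{PGL}_2$. Since $H$ is reductive, $G_{\rm red}/H$ is affine ([Ric77]), and therefore so is $G/H$. Thus $BH\to BG$ is affine, while $BG\to X$ is a locally closed immersion. If $\mathsf{Qcoh}(X)$ were finitely presented, then $\mathsf{Rep}_k(H)$ would be finitely presented by Corollary 3.3, contrary to Lemma 6.2. ∎

### 6.2 Solvable groups

In this subsection $R=k$ is an algebraically closed field of characteristic $p>0$.

**Lemma 6.4** (Torsors). *Let $X$ be noetherian, and let $Y\to X$ be a torsor under $\mathbb G_m$ or $\mathbb G_a$. If $\mathsf{Qcoh}(Y)$ is finitely presented, so is $\mathsf{Qcoh}(X)$.*

*Proof.* We apply Theorem 3.6. A $\mathbb G_m$-torsor is the stack of the chart $(\bigoplus_{n\in\mathbb Z}\mathcal L^{\otimes n},1)$ for a line object $\mathcal L$. Line objects spread out, and the projection onto degree zero shows that such a chart is pure.

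For a $\mathbb G_a$-torsor, let $E$ be the rank two bundle of functions of degree at most one on $Y$, and let $e:\mathcal O\to E$ be the constant function $1$. The stack of the chart $(\operatorname{Sym}E,e)$ is $Y\times\mathbb G_m$. In view of Corollary 3.3, it suffices to show that this chart is finitely pure.

Call a morphism $E^{\otimes a}\to E^{\otimes b}$ *pointed* if it maps $e^{\otimes a}$ to $e^{\otimes b}$. Put $m=p^2-1$. No binomial coefficient $\binom mi$ is divisible by $p$. Since $E$ has rank two, the symmetric tensors in $E^{\otimes m}$ therefore map isomorphically onto $\operatorname{Sym}^m(E)$. We obtain a pointed $\Sigma_p$-invariant morphism
$$\pi:E^{\otimes p}\to\operatorname{Sym}^p(E)\xrightarrow{\ e^{m-p}\ }\operatorname{Sym}^m(E)\to E^{\otimes m}.$$
For $G=E^*$, pairing with $e$ gives a cover $G\to\mathcal O$. The objects $E,G$, the pairing, $e$ and $\pi$ spread out with these properties. We show that they imply purity in any $k$-linear tensor category.

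If $f:E^{\otimes a}\to E^{\otimes b}$ is pointed and invariant under $\Gamma\subseteq\Sigma_a$, then
$$E^{\otimes ap}\xrightarrow{f^{\otimes p}}(E^{\otimes b})^{\otimes p}\cong(E^{\otimes p})^{\otimes b}\xrightarrow{\pi^{\otimes b}}E^{\otimes mb}$$
is pointed and invariant under the wreath product $\Gamma\wr\mathbb Z/p$. A Sylow $p$-subgroup of $\Sigma_n$ is a product of iterated wreath products of $\mathbb Z/p$. Hence some pointed morphism $E^{\otimes n}\to E^{\otimes b}$ is invariant under it. Averaging over its cosets gives a morphism $\operatorname{Sym}^n(E)\to E^{\otimes b}$ which maps $e^n$ to $e^{\otimes b}$. We obtain $\mu:G^{\otimes b}\otimes\operatorname{Sym}(E)\to\mathcal O$ as required by projecting onto degree $n$, applying this morphism and pairing. ∎

**Theorem 6.5** (Solvable and reductive stabilizers).

1. *Let an affine group scheme $G$ of finite type act on an algebraic space $Y$ of finite presentation over $k$. If $G^0_{\rm red}$ is solvable, then $\mathsf{Qcoh}([Y/G])$ is finitely presented.*
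2. *Let $X$ be of finite type over $k$ with affine diagonal, and assume that the stabilizers of its closed points are smooth and reductive. Then $\mathsf{Qcoh}(X)$ is finitely presented if and only if the identity components of these stabilizers are tori.*

*Proof.* 1. There is a subnormal series $1=G_0\subset\dots\subset G_n=G^0_{\rm red}$ with quotients $\mathbb G_a$ or $\mathbb G_m$. The morphisms $[Y/G_i]\to[Y/G_{i+1}]$ are torsors under these quotients, and $[Y/G_n]\to[Y/G]$ is finite and faithfully flat. Apply Theorem 5.4 to $Y$, then Lemma 6.4 and Corollary 5.3.

2\. A connected reductive group which is not a torus receives a non-trivial homomorphism from $\mathrm{SL}_2$. So the condition is necessary by Theorem 6.3. If it holds, then by [AHR20, Theorem 1.1] every closed point lies in the image of an affine étale morphism $[\operatorname{Spec}(A)/H]\to X$ with $H$ a torus. Finitely many of these cover $X$. Their disjoint union is the quotient of an affine scheme by the product of the tori. Now apply part 1 and Corollary 5.3. ∎

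**Remark 6.6** (Open questions). We do not know whether the converse of Theorem 6.3 holds. Two cases left open here are general stacks with solvable stabilizers, and classifying stacks of non-solvable connected groups which receive no non-trivial homomorphism from $\mathrm{SL}_2$. We also do not know whether Corollary 5.5 holds for all stacks with quasi-affine diagonal in positive characteristic.
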